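\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\be}{{\bf e}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}
\centerline{\large\bf Multiphase and Time-Periodic Solutions}
\centerline{\large\bf of the Short Pulse Equation}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf ABSTRACT}
The short pulse (SP) equation has exact 1- and 2-phase periodic solutions in parametric form. We write the $N$-phase solutions in the same form for every $N$ and prove that they are complete. Every smooth solution with a nonzero spatial period, of any amplitude and with or without loops, is approximated on compact time intervals, faster than any power of $1/N$, by real $N$- or $(N+1)$-phase solutions with the same spatial period. The approximating solutions can be taken periodic in time as well, with any sufficiently large prescribed period. In particular, periodic orbits are dense in every open set of non-breaking initial data.

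\section{INTRODUCTION}
The subject of this paper is the periodic problem for the short pulse (SP) equation
\begin{equation}
u_{xt}=u+\frac16(u^3)_{xx}, \label{sp}
\end{equation}
in which the real function $u(x,t)$ is the electric field. Sch\"afer and Wayne obtained it as a model for ultra-short optical pulses [1]. It is related to the sine-Gordon (sG) equation by a hodograph transformation [2, 3]. Matsuno used this relation to construct multisoliton solutions and 1- and 2-phase periodic solutions [3, 4]. For $N\ge3$ phases his bilinear method leads to an overdetermined system, and he left the general case open.

More recently, finite-genus solutions have been written down for the complex SP equation [5], and local periodic solutions of \eqref{sp} have been represented by a Riemann--Hilbert problem [6]. It is also known that closed planar finite-gap curves are dense in the $W^{2,2}$ norm [7]. These results give no rate of approximation by exact solutions, and they do not address periodicity in time.

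We prove that every smooth periodic solution of the SP equation is a rapidly convergent limit of exact theta function solutions which are periodic in both $x$ and $t$. The spatial period is kept fixed, and no smallness or nonresonance condition is needed. The main step is to show that the temporal frequencies can be varied freely at fixed wavenumbers. The hodograph transformation creates an obstruction to this. We compute the obstruction and remove it by adding at most one phase.

In Sec.~2 we formulate the problem and state the theorem. Section 3 gives the $N$-phase solutions, their periodicity conditions and their long-wave limit. In Sec.~4 we approximate an arbitrary periodic solution by them. In Sec.~5 we make the approximations periodic in time and discuss single-valued solutions. Section 6 concludes the paper.

\section{PERIODIC PROBLEM}
\subsection{Parametric solutions}
A parametric solution is a triple of smooth real functions $\phi,x,u$ of $(y,t)$ such that
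\begin{equation}
\phi_{yt}=\sin\phi,\qquad u=\phi_t,\qquad x_y=\cos\phi,\qquad x_t=-\tfrac12u^2. \label{par}
\end{equation}
Where $\cos\phi\ne0$, elimination of $y$ gives a solution of \eqref{sp} with $u_x=\tan\phi$. Every smooth solution of \eqref{sp} arises in this way, with $dy=\sqrt{1+u_x^2}\,(dx+\frac12u^2dt)$ [3]. The system \eqref{par} is invariant under the reparametrization $(y,\phi)\to(-y,\phi+\pi)$ and under the scaling
\begin{equation}
(y,t,x,u)\to(ay,\,t/a,\,ax,\,au). \label{scale}
\end{equation}

Let $I$ be a compact interval containing $0$. A solution on $\RR\times I$ is called periodic, with spatial period $\Lambda\neq0$, if
\begin{equation}
\phi(y+L,t)=\phi(y,t)+2\pi m,\qquad x(y+L,t)=x(y,t)+\Lambda
\end{equation}
for some $L>0$ and $m\in\ZZ$. A global solution has time period $T$ if $(x,u)(y+\ell,t+T)=(x,u)(y,t)$ for some constant $\ell$. For single-valued solutions these conditions give $u(x+\Lambda,t)=u(x,t+T)=u(x,t)$.

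\subsection{Dependence on the initial data}
Let $\langle\cdot\rangle$ be the mean over a period in $y$. A periodic solution satisfies $\langle\sin\phi\rangle=\langle u_y\rangle=0$. Differentiation in $t$ gives $\langle u\cos\phi\rangle=0$, and therefore
\begin{equation}
\phi_t=g-\frac{\langle g\cos\phi\rangle}{\langle\cos\phi\rangle},\qquad g=\int_0^y(\sin\phi-\langle\sin\phi\rangle)\,dy. \label{ode}
\end{equation}
Here $\langle\cos\phi\rangle=\Lambda/L\ne0$. For fixed $L$ and $m$, \eqref{ode} is an ordinary differential equation with a smooth vector field on an open subset of an affine Banach space of $C^{r+1}$ functions. Its flow is smooth and has an open domain.

Fix a periodic solution and a compact rectangle $\cD\subset\RR\times I$. It follows that any global periodic solution $(\tilde\phi,\tilde x,\tilde u)$ with the same $L$, $m$ and $x(0,0)$ satisfies
\begin{equation}
\|(\tilde x-x,\tilde u-u)\|_{C^r(\cD)}+|\tilde\Lambda-\Lambda|\le C\|\tilde\phi(\cdot,0)-\phi(\cdot,0)\|_{C^{r+1}}, \label{stab}
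\end{equation}
provided that the right-hand side is small. Moreover, $\tilde x$ and $\tilde u$ are then uniformly bounded in $C^{r+1}$ on a fixed neighborhood of $\cD$.

\subsection{Statement of the result}
The real $N$-phase solutions are defined in Sec.~3.1. They exist for all $y$ and $t$, and are given explicitly by \eqref{tau} and \eqref{sol}.

\head{Theorem.}{\it Let a periodic solution on $\RR\times I$ with spatial period $\Lambda\ne0$ be given. Let $r\ge1$ be an integer and $\cD\subset\RR\times I$ a compact rectangle. There are constants $C,N_0$ and numbers $T_N$ with the following property. For every $N\ge N_0$ and every $T\ge T_N$ there is a real $N$- or $(N+1)$-phase solution $(\tilde x,\tilde u)$, with spatial period $\Lambda$ and time period $T$, such that
\begin{equation}
\|(\tilde x-x,\tilde u-u)\|_{C^r(\cD)}+|\tilde L-L|\le CN^{-r}. \label{main}
\end{equation}
If $\phi(\cdot,0)$ is real analytic, the right-hand side can be replaced by $C\e^{-cN}$ with some $c>0$.}
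\medskip

The proof is completed in Sec.~5.5.

\section{$N$-PHASE SOLUTIONS}
\subsection{Method of solution}
Let $F,G,H$ be real polynomials in $E=k^2$, with $H$ monic of degree $N$ and $\deg F,\deg G<N$. Put
\begin{equation}
Z=H+\I F,\qquad Z^*=H-\I F,\qquad R=ZZ^*+EG^2.
\end{equation}
Assume $Z(0)\ne0$ and write $Z(0)=\rho\,\e^{\I\phi}$, where $\rho$ is real, of either sign. Let $2v$ be the coefficient of $E^{N-1}$ in $G$. Consider the two flows
\begin{subequations}\label{flow}
\begin{align}
Z_y&=2\I vZ-\I EG, & G_y&=\frac{Z-Z^*}{2\I},\label{flowy}\\
Z_t&=\I\e^{\I\phi}G, & EG_t&=\frac{\e^{\I\phi}Z^*-\e^{-\I\phi}Z}{2\I},
\end{align}
\end{subequations}
together with the conjugate equations for $Z^*$. They preserve the degree conditions and $R$, and hence $\rho^2=R(0)$. The constant terms of the equations for $Z$ and the top coefficient of the last equation give
\begin{equation}
\phi_y=2v,\qquad \rho\phi_t=G(0),\qquad 2v_t=\sin\phi. \label{low}
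\end{equation}
Let $\be_j=-\I\sigma_j/2$, where $\sigma_j$ are the Pauli matrices, and let $X=F\be_1+kG\be_2+H\be_3$. Then \eqref{flow} reads
\begin{equation}
X_y=[k\be_3+2v\be_2,X],\qquad X_t=-k^{-1}[\be_1\sin\phi+\be_3\cos\phi,X]. \label{lax}
\end{equation}
The zero curvature condition for \eqref{lax} follows from \eqref{low}, so the flows commute. They are complete, because $R=F^2+EG^2+H^2$ bounds $F,G,H$ on $1\le E\le2$. Thus each $X$ generates a global solution of \eqref{par}, which depends smoothly on $X$. We call it a real $N$-phase solution if the roots $E_1,\dots,E_{2N}$ of $R$ are simple.

\subsection{Parametric representation}
The curve $\Gamma:\ Y^2=ER(E)$ has genus $N$. Let $O$ be its point $E=0$. Near $O$ and $\infty$ we fix $k=\sqrt E$ by $Y\sim\rho k$ and $Y\sim k^{2N+1}$, respectively. Choose a canonical basis of cycles $a_j,b_j$. Let $\omega=(\omega_j)$ be the normalized holomorphic differentials, $\tau$ the period matrix, $J$ the Abel map based at $O$, and
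$$\theta(z)=\sum_{n\in\ZZ^N}\exp(2\pi\I\, n\cdot z+\pi\I\, n\cdot\tau n).$$
Write $\omega_j=\sum_{l<N}c_{jl}E^ldE/Y$, and put $U_j=\I c_{j,N-1}$, $V_j=\I c_{j0}/\rho$. Then $\omega\sim-2\I V\,dk$ at $O$ and $\omega\sim-2\I U\,dk/k^2$ at $\infty$.

We also need the two differentials with zero $a$-periods
\begin{equation}
dp=\frac{A(E)\,dE}{2Y},\qquad dq=\frac{B(E)\,dE}{2EY},
\end{equation}
where $A$ is monic of degree $N$, $\deg B\le N$ and $B(0)=\rho$. Their expansions at $O$ define constants $\kappa$ and $\mu$:
\begin{equation}
dp=(\kappa+O(k^2))\,dk,\qquad dq=(k^{-2}+\mu+O(k^2))\,dk. \label{exp}
\end{equation}
In particular $\mu=B'(0)/\rho-R'(0)/(2\rho^2)$. By Riemann's bilinear relations, the $b$-periods of $dp$ and $dq$ are $4\pi U$ and $4\pi V$, and the coefficient of $E^N$ in $B$ is $\kappa$.

Let $\gamma_j$ be the roots of $Z$. The points $P_j=(\gamma_j,\gamma_jG(\gamma_j))$ lie on $\Gamma$. The divisor $\sum P_j$ contains neither $O$ nor $\infty$. It contains no pair of points exchanged by $Y\to-Y$, since $R$ has simple roots. By Riemann's theorem [8], the zeros of $\theta(J(P)-z)$ are exactly the $P_j$, where $z$ is $\sum J(P_j)$ plus the vector of Riemann constants. In particular $\theta(z)\neq0$.

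In the next calculation we assume that the $\gamma_j$ are distinct and are not branch points. The resulting differential identities for $z$ and $x-\I u$ extend to all data by continuity. From \eqref{flow},
$$\frac{d\gamma_j}{Y(P_j)}=\frac{\I}{Z'(\gamma_j)}\Big(dy-\frac{\e^{\I\phi}}{\gamma_j}dt\Big).$$
Summation by residues gives
\begin{align}
dz&=U\,dy+V\,dt,\label{dz}\\
\sum_j dq(P_j)&=\frac\I2\big(\kappa-\e^{-\I\phi}\big)dy+\frac\I2\Big(\frac{B'(0)}\rho-\frac{Z'(0)}{Z(0)}\Big)dt. \label{dq}
\end{align}
The coefficients of $E$ in $R$ and in the equation for $G_t$, together with $G(0)=\rho u$, show that
$$\frac{Z'(0)}{Z(0)}=\frac{R'(0)}{2\rho^2}-\frac{u^2}2-\I u_t.$$
Hence the right-hand side of \eqref{dq} equals $\frac\I2\,d(\kappa y+\mu t-x+\I u)$.

Now integrate $q\,d\ln\theta(J(P)-z)$ around the boundary of the dissected surface. The integral is locally independent of $z$, because $dq$ has zero $a$-periods. The residues are $q(P_j)$ at $P_j$ and $-2\I(\ln\theta(z))_t$ at $O$. We conclude that, in any canonical basis,
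\begin{equation}
x-\I u=\kappa y+\mu t-4(\ln\theta(z))_t+{\rm const},\qquad z=Uy+Vt+z_0. \label{xu}
\end{equation}

\subsection{Bilinear form}
The triple $(Z^*,-G,-\phi)$ also satisfies \eqref{flow}, so \eqref{xu} holds for $x+\I u$ with another vector $z'$. Abel's theorem, applied to the function $Y-EG$, gives $z'\equiv z-J(\infty)$ modulo periods.

In this subsection let the cycles $a_j$ encircle pairs of roots of $R$. Then $J(\infty)\equiv{\bf d}/2$ with ${\bf d}=(1,\dots,1)$. After shifting $z_0$ by ${\bf d}/4$, the two theta functions become
\begin{equation}
f=\theta(z+{\bf d}/4),\qquad f'=\theta(z-{\bf d}/4). \label{tau}
\end{equation}
As a function on the Jacobian, $\prod\gamma_j$ has the same divisor as $(f/f')^2$. Hence $\e^{-\I\phi}=\varsigma(f'/f)^2$ with a constant $\varsigma$. The same identity for $(Z^*,-G,-\phi)$ gives $\varsigma^2=1$. We obtain
\begin{equation}
u=2\I\Big(\ln\frac{f'}f\Big)_t,\qquad x=\kappa y+\mu t-2(\ln f'f)_t+x_0. \label{sol}
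\end{equation}
The reparametrization $(y,\phi)\to(-y,\phi+\pi)$ changes the sign of $\varsigma$. With $\varsigma=1$, the relations $(x\mp\I u)_y=\e^{\mp\I\phi}$ become
\begin{equation}
ff_{yt}-f_yf_t=\tfrac14(\kappa f^2-f'^2),\qquad f'f'_{yt}-f'_yf'_t=\tfrac14(\kappa f'^2-f^2). \label{bil}
\end{equation}
These are Eqs.~(6.2) of [3] with $\lambda=(\kappa-1)/4$.

The derivation remains valid locally for independent complex polynomials $Z,Z^*,G$, whose divisors fill a dense open subset of the Jacobian. Thus \eqref{bil} holds for every $z_0$, and the overdetermined system (6.10) of [3] is satisfied for every $N$.

\subsection{Criterion for periodicity}
For real data $R>0$ on $E\ge0$. Cut the $E$-plane along the segments of the negative axis on which $ER\le0$. Cut it also along disjoint symmetric arcs which join conjugate roots through the positive axis. There are $N$ bounded cuts, and we take as $a_j$ the loops around them. {\it This basis is used throughout Secs.~4 and 5.}

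Off the cuts we have $Y(\bar E)=\overline{Y(E)}$, and conjugation reverses each $a_j$. The $a$-periods of $E^ldE/Y$ are therefore imaginary. It follows that $A,B,U,V,\kappa,\mu$ are real. Locally they are real analytic functions of $R$. For $\kappa\ne0$, define the wavenumber and frequency vectors
\begin{equation}
K=U/\kappa,\qquad W=V-\mu U/\kappa,
\end{equation}
so that $z=K(\kappa y+\mu t)+Wt+z_0$. The real vectors of the period lattice are the integer vectors. Hence \eqref{dz} and \eqref{xu} give the following statements.
\begin{enumerate}[(P1)]
\item If $X$ has period $L$ in $y$, then $LU\in\ZZ^N$.
\item If $LU\in\ZZ^N$, then the shift $y\to y+L$ preserves $u$ and $\e^{\I\phi}$ and adds $\Lambda=\kappa L$ to $x$. In terms of $\Lambda$ the condition is $\Lambda K\in\ZZ^N$.
\item If $TW\in\ZZ^N$, then the solution has time period $T$, with $\ell=-\mu T/\kappa$.
\end{enumerate}

\subsection{Long-wave limit}
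Let $p_1,\dots,p_N$ be nonzero complex numbers with distinct squares. Take $R=\prod_j\{(E+p_j^2)^2-\epsilon\}$ and let $\epsilon\to0$, $\rho\to\prod p_j^2$. The curve degenerates to the $k$-sphere. We use the basis of Sec.~3.3, with $a_j$ tending to a positive circle around $k=-\I p_j$. The standard degeneration formulas [8, 9] give
$$2\pi\I\,\omega_j\to d\ln\frac{k+\I p_j}{k-\I p_j},\qquad dp\to dk,\qquad dq\to\frac{dk}{k^2},\qquad {\rm Im}\,\tau_{jj}\to+\infty.$$
Consequently $\kappa\to1$, $\mu\to0$ and
$$2\pi\I U_j\to p_j,\qquad 2\pi\I V_j\to\frac1{p_j},\qquad \e^{2\pi\I\tau_{jl}}\to\Big(\frac{p_j-p_l}{p_j+p_l}\Big)^2\quad(j\ne l).$$
Put $2\pi\I z_{0j}=\xi_{j0}-\pi\I\tau_{jj}$. The terms of the theta series then carry the factors $\exp\{\pi\I\tau_{jj}(n_j^2-n_j)\}$, so only those with $n\in\{0,1\}^N$ survive. Thus $f$ and $f'$ converge locally uniformly to the $N$-soliton $\tau$-functions (4.2) of [3], and \eqref{sol} becomes the $N$-soliton solution (4.5), (4.6) of that paper.

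\subsection{Remark}
The theta function solutions of the sG equation go back to Kozel and Kotlyarov; see [10, 11]. Equations \eqref{bil} also follow from Fay's identity [8, 9], and \eqref{flow} is a version of the Jacobi--Mumford system [8]. This section is an adaptation of that classical theory to the SP equation. For the complex SP equation see [5].

\section{APPROXIMATION OF PERIODIC SOLUTIONS}
\subsection{Closing the high gaps}
By \eqref{scale} we may assume $L=2\pi$. For a $2\pi$-periodic function $v$, let $\Psi(y,k)$ be the fundamental matrix of
\begin{equation}
\psi_y=(k\be_3+2v\be_2)\psi=\begin{pmatrix}-\I k/2&-v\\ v&\I k/2\end{pmatrix}\psi, \label{zs}
\end{equation}
with $\Psi(0,k)=1$, and let $M(k)=\Psi(2\pi,k)$. The given solution has the potential $v^0=\phi_y(\cdot,0)/2$, whose mean is $m/2$.

For $h=\sum h_j\e^{\I jy}$ put
$$\|h\|_s^2=\sum_j(1+|j|)^{2s}\e^{2c|j|}|h_j|^2.$$
We fix $s=2r+1$. We take $c=0$ in the smooth case, and a small $c>0$ in the analytic case. Multiplication by $v$ has norm at most $C\|v\|_s$ for both $\|\cdot\|_s$ and $\|\cdot\|_{s-1}$.

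Let $\varrho=\|v^0\|_s+1$. Let ${\cal W}_N$ be the convex set of real trigonometric polynomials $w$ of degree at most $N$ with mean $m/2$ and $\|w\|_s<\varrho$.

\head{Lemma 1.}{\it For all large $N$ there is a real analytic map $w\mapsto h(w)$ on ${\cal W}_N$ with the following properties. The function $h(w)$ is real, contains only modes $|j|>N$, and satisfies $\|h(w)\|_s\le1$ and $h(m/2)=0$. For $v=w+h(w)$ and every $n>N$ we have $M(k_n)=(-1)^n$ at a real point $k_n=n+O(1/n)$.}

\head{Proof.}Put $k=n+\sigma$ with $|\sigma|\le1/2$, and $\psi=\e^{\I ny/2}(\chi_1,\chi_2)$ with periodic $\chi_1,\chi_2$. Then \eqref{zs} becomes
\begin{equation}
\chi_{1,y}+\I(n+\sigma/2)\chi_1=-v\chi_2,\qquad \chi_{2,y}-\I(\sigma/2)\chi_2=v\chi_1. \label{chi}
\end{equation}
Let $S$ be the Fourier multiplier $1/\{\I(j-\sigma/2)\}$, set to zero at $j=0$. Let $S_n$ be the multiplier $1/\{\I(j+n+\sigma/2)\}$, set to zero at $j=-n$. Since $(1+|j|)|j+n|\ge n/2$ for $j\ne-n$, we have
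$$\|Sh\|_s\le C\|h\|_{s-1},\qquad \|S_nh\|_{s-1}\le Cn^{-1}\|h\|_s.$$
For complex $v$ with $\|v\|_s<\varrho+3$ and large $n$ we can therefore define
$$\chi_2=(1+SvS_nv)^{-1}1,\qquad \chi_1=-S_nv\chi_2,$$
and $\|\chi_2-1\|_s\le C/n$. These functions solve \eqref{chi} if the two remaining Fourier components match, that is, if
\begin{equation}
\sigma=-2\I(vS_nv\chi_2)_0,\qquad (v\chi_2)_{-n}=0. \label{bif}
\end{equation}

The right-hand side of the first equation is holomorphic and $O(1/n)$. By Rouch\'e's theorem this equation has a unique solution $\sigma=k_n-n=O(1/n)$, holomorphic in $v$. For real $v$ and $\sigma$, each operator $vS_nv(SvS_nv)^l$ is skew-adjoint in $L^2$, so the right-hand side is real. By uniqueness, $k_n$ is real for real $v$.

With this $\sigma$, the second equation reads $v_{-n}+{\cal E}_n(v)=0$, where
$${\cal E}_n(v)=(v(\chi_2-1))_{-n},\qquad |{\cal E}_n(v)|\le Cn^{-s-1}\e^{-cn}.$$
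We impose it for all $n>N$ in the form
\begin{equation}
h_{-n}=-{\cal E}_n(w+h),\qquad h_n=-\overline{{\cal E}_n(\bar w+\bar h)}. \label{fix}
\end{equation}
The right-hand side is a holomorphic map of $w+h$ with $\|\cdot\|_s$-norm at most $CN^{-1/2}$. By Cauchy's estimate it is a contraction of the ball $\|h\|_s\le1$ for large $N$, uniformly for complex $w$ with $\|w\|_s<\varrho$. The fixed point is holomorphic in $w$ and real for real $w$. For constant $v$ we have $\chi_2=1$, so $h(m/2)=0$.

For real $w$, the matrix $M(k_n)$ belongs to $SU(2)$ and has the eigenvalue $(-1)^n$. It is therefore scalar. \hfill$\Box$
\medskip

Let $w^0$ be the Fourier truncation of $v^0$ at degree $N$. For $w$ sufficiently near $w^0$, the potential $v=w+h(w)$ satisfies
\begin{equation}
\|v-v^0\|_{C^r}\le CN^{r+1-s}\e^{-cN}=CN^{-r}\e^{-cN}. \label{rate}
\end{equation}

\subsection{Construction of the polynomials}
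Let $v=w+h(w)$. Write $M=\frac12\Delta+\sum M_j\be_j$, where $\Delta$ and $M_j$ are real entire functions of $k$. Since $M(-k)=\be_2M(k)\be_2^{-1}$, the functions $M_1,M_3$ are odd and $M_2$ is even. Also $M(0)=(-1)^m$. Hence every $M_j$ is divisible by
$$\Pi(k)=k\prod_{n>N}(1-k^2/k_n^2).$$
On the circles $|k|=l+\frac12$, $l\to\infty$, we have
$$M=\e^{2\pi k\be_3}+O(\e^{\pi|{\rm Im}\,k|}/|k|),\qquad \Pi={\rm const}\cdot k^{-2N}\sin\pi k\,(1+o(1)).$$
The first estimate is the usual one for $v\in C^1$. The second follows from $k_n^2-n^2=O(1)$ and $\sum_n|n^2-k^2|^{-1}\to0$. By Liouville's theorem,
\begin{equation}
M-\tfrac12\Delta=c_0\,\Pi\,X,\qquad 4-\Delta^2=c_0^2\,\Pi^2R, \label{MX}
\end{equation}
where $c_0\ne0$ is a constant and $X$ has the form required in Sec.~3.1.

The same argument applies to $\Psi M\Psi^{-1}$, which is the monodromy of a translate of $v$. Thus $X(y)=\Psi X\Psi^{-1}$ has the required form for every $y$. It has period $2\pi$ and satisfies the first equation of \eqref{lax}. The top coefficient of that equation identifies $2v$ with the coefficient of $E^{N-1}$ in $G$. So $X(y)$ is a periodic orbit of \eqref{flowy}.

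\subsection{Simplicity of the roots}
\head{Lemma 2.}{\it For large $N$, the polynomial $R$ has simple roots for a dense set of $w\in{\cal W}_N$.}

\head{Proof.}By \eqref{MX}, the discriminant of $R$ is real analytic on the connected set ${\cal W}_N$. It suffices to find one point where it is nonzero. At $w=m/2$ we have $\Delta=2\cos\pi\sqrt{E+m^2}$, and so
$$R=\frac{E+m^2}E\prod_{n=1}^N(E+m^2-n^2)^2.$$
The only multiple roots are the double roots $n^2-m^2$ with $1\le n\le N$, $n\ne|m|$. They are not zeros of $\Pi$.

The function $\eta=\psi_1+\I\psi_2$ satisfies
$$-\eta_{yy}+(\I v_y-v^2)\eta=\tfrac14E\eta.$$
For $E\ne0$, the zeros of $4-\Delta^2$ correspond to the periodic and antiperiodic eigenvalues of this problem. Take $w=m/2+2\epsilon\sum_{n=1}^N\cos ny$. On the unperturbed eigenspace spanned by $\e^{\pm\I ny/2}$, the first order perturbation matrix has zero diagonal and off-diagonal entries $-(m\pm n)$. Its eigenvalues $\pm\sqrt{m^2-n^2}$ are distinct. Hence all the double roots split for small $\epsilon\ne0$. \hfill$\Box$

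\subsection{The approximating solution}
Choose $w$ as in Lemma 2, so near $w^0$ that \eqref{rate} holds, and put $\vartheta=2\int_0^yv\,dy$. We have $\Psi(y,0)=\e^{\vartheta\be_2}$ and
$$\frac{dM}{dk}(0)=(-1)^m\int_0^{2\pi}\e^{-\vartheta\be_2}\be_3\e^{\vartheta\be_2}dy.$$
By \eqref{MX}, $Z(0)\neq0$ if and only if $\int_0^{2\pi}\e^{\I\vartheta}dy\ne0$. For $v^0$ this integral has modulus $|\Lambda|$, so $Z(0)\ne0$ for large $N$.

Thus $X$ generates a real $N$-phase solution $\tilde\phi$ with period $2\pi$ in $y$, and $\tilde\phi(y,0)=\tilde\phi(0,0)+\vartheta(y)$. The condition $\langle\sin\tilde\phi\rangle=0$ gives
$$\tilde\phi(0,0)\equiv-\arg\int_0^{2\pi}\e^{\I\vartheta}dy\pmod\pi,$$
and the same formula holds for $\phi$ with $v^0$. With the appropriate sign of $\rho$ and branch of $\tilde\phi$, the initial values of $\tilde\phi$ and $\phi$ therefore differ by $O(N^{-r}\e^{-cN})$ in $C^{r+1}$. From \eqref{stab}, (P1) and (P2) we obtain
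\begin{equation}
\|(\tilde x-x,\tilde u-u)\|_{C^r(\cD)}+|2\pi\kappa-\Lambda|\le CN^{-r}\e^{-cN},\qquad 2\pi U\in\ZZ^N. \label{step}
\end{equation}
In particular $\kappa\ne0$.

\subsection{Remarks}
\noindent 1. Lemma 1 follows the Lyapunov--Schmidt approach to spectral gaps [12], and in particular P\"oschel's use of adapted Fourier coefficients [13]. Density theorems for finite-gap potentials and curves are given in [7, 14].

\noindent 2. Generic simplicity of the low eigenvalues of Zakharov--Shabat operators is proved in [15]. Here it is needed inside a family of real finite-gap potentials with fixed mean.

\section{TIME-PERIODIC SOLUTIONS}
\subsection{Variation of the branch points}
Let $\delta$ denote a variation of the roots $E_j$ at fixed $E$, and write $p_E=dp/dE$. Near $E_j$, the primitive of $\delta(dp)$ which is odd under $Y\to-Y$ is
\begin{equation}
\delta p=-\delta E_j\,p_E+O(\sqrt{E-E_j}). \label{var}
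\end{equation}
If the periods of $dp$ do not vary, $\delta p$ extends to an odd meromorphic function on $\Gamma$. The same holds for any linear combination of $dp$ and $dq$ with coefficients depending on $R$. For two such combinations $d\Phi_1,d\Phi_2$ with fixed periods,
\begin{equation}
\Omega=\delta\Phi_1\,d\Phi_2-\delta\Phi_2\,d\Phi_1 \label{Om}
\end{equation}
is a rational differential in $E$. By \eqref{var} it has no poles at the $E_j$.

\head{Lemma 3.}{\it At the data of a real $N$-phase solution, the maps $X\mapsto R$ and $R\mapsto U$ are submersions.}

\head{Proof.}The polynomials $F,EG,H$ have no common root, because the roots of $R$ are simple and nonzero. So $H$ and $EG+bF$ are coprime for some real $b$. With $\delta F=b\,\delta G$ we get $\delta R=2H\,\delta H+2(EG+bF)\,\delta G$. This runs over all polynomials of degree less than $2N$.

Suppose next that $\delta U=0$. Then $\delta p$ vanishes at $O$ and $\infty$, so $\delta p=Eg(E)/Y$ with $\deg g<N$. By \eqref{var}, $2E_jg(E_j)=-A(E_j)\,\delta E_j$. Let $A$ vanish at exactly $d$ of the points $E_j$. Then $g$ lies in a space of dimension $N-d$, and it determines all but $d$ of the $\delta E_j$. The kernel of the differential of $U$ thus has dimension at most $N$, and the rank is $N$. \hfill$\Box$
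\medskip

Hence the level set of $U$ is locally a real analytic manifold ${\cal M}$ of dimension $N$. Any small change of $R$ can be realized by a small change of $X$.

\subsection{Removal of common zeros}
\head{Lemma 4.}{\it Where $\kappa\ne0$, the polynomials $A$ and $B$ are coprime on a dense subset of ${\cal M}$.}

\head{Proof.}We first show that a common root $\gamma$ gives a nonzero variation with
\begin{equation}
\delta U=0,\qquad\delta(V/\kappa)=0. \label{ker}
\end{equation}
A complex variation suffices, since these are real linear conditions on $\delta R$. Note that $\gamma\ne0$, because $B(0)=\rho$.

If $\gamma=E_j$, we vary $E_j$ alone. By \eqref{var}, $\delta(dp)$ and $\delta(dq)$ are holomorphic. They have zero $a$-periods, so they vanish.

Otherwise put $\nu=E/(E-\gamma)$, $\delta E_j=-\nu(E_j)$ and $b=\nu'(0)/2$. The functions $\nu p_E$ and $\nu q_E$ are regular over $\gamma$. Comparing principal parts and $a$-periods, we find
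$$\delta(dp)=d(\nu p_E),\qquad \delta(dq)=d(\nu q_E)+b\,dq.$$
Hence $\delta U=0$, $\delta V=bV$ and $\delta\kappa=b\kappa$, which proves \eqref{ker}.

Suppose now that a common root exists throughout an open subset of ${\cal M}$. There the map $V/\kappa$ has rank less than $N$. By the constant rank theorem there is a nonconstant analytic arc $R_s$ on which $U$ and $V/\kappa$ are constant.

Put $\hat q=q/\kappa$, and form \eqref{Om} for $p,\hat q$ with $\delta=\partial_s$. By \eqref{exp} the polar terms at $O$ cancel. At $\infty$ there is at most a simple pole. A rational differential with these properties is zero, so $\Omega=0$.

Near $\infty$ the odd primitives satisfy $\hat q=\Phi(p,s)$, where $\Phi$ is a convergent series in $1/p$. The equation $\Omega=0$ says that $\Phi$ does not depend on $s$. Therefore the nonzero meromorphic functions
$$\xi=d\hat q/dp,\qquad \zeta=d\xi/dp$$
have expansions in $1/p$ which do not depend on $s$. Here $\xi$ is nonconstant, since it has a pole at $O$.

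These two functions generate the function field of $\Gamma_s$. Indeed, the subfield they generate defines a covering $\Gamma_s\to\Gamma'$, and $dp=d\xi/\zeta$ is pulled back from $\Gamma'$. A pole of order $n$ pulls back to a pole of order $l(n-1)+1$ at a point of ramification index $l$. But $dp$ has just one pole, and its order is $2$. So $\infty$ is unramified and is the only point of its fiber. The covering has degree one.

It follows that the curves $\Gamma_s$ are isomorphic by maps which preserve $dp$ and $d\hat q$, and hence $\infty$ and $O$. These maps preserve $E$, which is determined by its divisor $2O-2\infty$ and by $E/p^2\to1$ at $\infty$. So $R_s$ is constant, a contradiction. \hfill$\Box$

\subsection{Criterion for nondegeneracy}
The differentials which belong to the variables $(x,t)$ are
$$dP=\frac{dp}\kappa=\frac{\cA\,dE}{2EY},\qquad dQ=dq-\mu\,dP=\frac{\cB\,dE}{2EY},$$
where $\cA=EA/\kappa$ and $\cB=B-\mu\cA$. Their $b$-periods are $4\pi K$ and $4\pi W$. We have $\deg\cA=N+1\ge\deg\cB$. If $A$ and $B$ are coprime, so are $\cA$ and $\cB$. In that case we define
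\begin{equation}
D=\sum_{\cA(\gamma)=0}\mathop{\rm Res}_{E=\gamma}\frac{R\,dE}{\cA\cB}. \label{D}
\end{equation}

\head{Lemma 5.}{\it If $\cA,\cB$ are coprime and $D\ne0$, then $R\mapsto(K,W)$ is a local diffeomorphism into $\RR^{2N}$.}

\head{Proof.}Suppose that $\delta K=\delta W=0$. At $O$ we have $dP=(1+O(k^2))dk$ and $dQ=(k^{-2}+O(k^2))dk$. So the odd meromorphic functions $\delta P,\delta Q$ are $O(k^3)$ at $O$. They are $O(k)$ at $\infty$. Hence
$$\delta P=E^2g_1/Y,\qquad \delta Q=E^2g_2/Y,\qquad \deg g_1,\deg g_2<N.$$
The differential \eqref{Om} equals $(g_1\cB-g_2\cA)\,dE/(2R)$. It is regular at the $E_j$, and its numerator has degree at most $2N$. Therefore
\begin{equation}
g_1\cB-g_2\cA=bR \label{bez}
\end{equation}
with a constant $b$.

Divide \eqref{bez} by $\cA\cB$ and sum the residues at the roots of $\cA$. Since $\deg g_1\le\deg\cA-2$, we get $bD=0$, and so $b=0$. Then $\cA$ divides $g_1$, which forces $g_1=g_2=0$. By \eqref{var}, $\cA(E_j)\delta E_j=\cB(E_j)\delta E_j=0$. Thus every $\delta E_j$ vanishes. \hfill$\Box$

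\subsection{Addition of one phase}
\head{Lemma 6.}{\it Let a real $N$-phase solution have $2\pi U\in\ZZ^N$, $\kappa\ne0$, coprime $\cA,\cB$ and $D=0$. Then it is a limit of real $(N+1)$-phase solutions which have $2\pi\tilde U\in\ZZ^{N+1}$ and satisfy the hypotheses of Lemma 5. The convergence is locally uniform with all derivatives, and $\tilde\kappa\to\kappa$.}

\head{Proof.}For large real $E_*$ and small real $\eta$, put
\begin{equation}
\tilde Z=(E-E_*+\I\eta)Z,\qquad \tilde G=(E-E_*)G,
\end{equation}
and take $\tilde\rho$ near $-E_*\rho$. These are data of degree $N+1$. At $\eta=0$ they generate the same solution as $(Z,G)$. We have
$$\tilde R=(E-E_*)^2R+\eta^2ZZ^*=\{(E-\hat E)^2+\epsilon\}\hat R,$$
where $\hat R\to R$, $\hat E\to E_*$ and $\epsilon\to0$ as $\eta\to0$. For $\eta\ne0$, $\tilde R$ is positive on the real axis near $E_*$, because $Z(E_*)\ne0$. So $\epsilon>0$, and the roots of $\tilde R$ are simple.

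The cycles of Sec.~3.4 for the new curve are the old $a_j$ and a fixed small circle $a_{N+1}$ around $E_*$. The integrals over them depend smoothly on $(X,E_*,\eta)$, including at $\eta=0$. The normalization conditions remain nonsingular there. Indeed, a differential $g\,dE/\{(E-E_*)Y\}$ with $\deg g\le N$ and zero periods over all these cycles is holomorphic on $\Gamma$, and hence zero. At $\eta=0$ we find
$$\tilde\cA=(E-E_*)\cA,\qquad\tilde\cB=(E-E_*)\cB,\qquad\tilde\kappa=\kappa,\qquad\tilde U_j=U_j\quad(j\le N).$$
The differential $2\pi\I\,\tilde\omega_{N+1}$ becomes the normalized differential of the third kind with residues $\pm1$ at the two points $E_*^\pm$ over $E_*$. The bilinear relation with $dp$ gives
\begin{equation}
\tilde U_{N+1}=\frac1{4\pi}\int_{E_*^-}^{E_*^+}dp,\qquad \frac{\partial\tilde U_{N+1}}{\partial E_*}=\frac{A(E_*)}{4\pi Y(E_*^+)}\sim\pm\frac1{4\pi\sqrt{E_*}}. \label{newU}
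\end{equation}
So there are arbitrarily large $E_*$ with $2\pi\tilde U_{N+1}\in\ZZ$. We fix one at which $Z$, $\cA$, $\cB$ and $\cA\cB'-\cA'\cB$ are nonzero. The last polynomial does not vanish identically, since $\cB/\cA$ has a pole at $0$.

By Lemma 3 and \eqref{newU}, the map $(X,E_*)\mapsto\tilde U$ is a submersion at $\eta=0$. The implicit function theorem gives a continuous family $X(\eta),E_*(\eta)$ along which $\tilde U$ is constant. It remains to examine $\tilde\cA,\tilde\cB$ along this family.

Write $\tilde\cA=(E-\alpha)\hat\cA$ and $\tilde\cB=(E-\beta)\hat\cB$, where $\alpha,\beta\to E_*$. The period of $d\tilde P$ over $a_{N+1}$ vanishes, that is,
$$\oint\frac{(E-\alpha)\,g(E)\,dE}{\sqrt{(E-\hat E)^2+\epsilon}}=0,\qquad g=\frac{\hat\cA}{E\sqrt{E\hat R}}.$$
Expanding the square root in $\epsilon$ and taking residues, we get
$$\alpha=\hat E-\frac\epsilon2\,\frac{g'(\hat E)}{g(\hat E)}+O(\epsilon^2).$$
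The same formula holds for $\beta$, with $\hat\cB$ in place of $\hat\cA$. Hence
\begin{equation}
\alpha-\beta=\frac\epsilon2\Big(\frac{\cB'}{\cB}-\frac{\cA'}{\cA}\Big)(E_*)+o(\epsilon), \label{ab}
\end{equation}
which is nonzero for small $\epsilon>0$. The other roots of $\tilde\cA$ tend to those of $\cA$, where $\tilde\cB$ stays away from zero. So $\tilde\cA$ and $\tilde\cB$ are coprime.

Near the roots of $\cA$ we have $\tilde R/(\tilde\cA\tilde\cB)\to R/(\cA\cB)$, so their total contribution to $\tilde D$ tends to $D$. The residue at $\alpha$ is
$$\frac{\{(\alpha-\hat E)^2+\epsilon\}\hat R(\alpha)}{(\alpha-\beta)\hat\cA(\alpha)\hat\cB(\alpha)}.$$
Using \eqref{ab}, we conclude that
\begin{equation}
\lim_{\eta\to0}\tilde D=D+\frac{2R(E_*)}{(\cA\cB'-\cA'\cB)(E_*)}. \label{jump}
\end{equation}
Since $D=0$, this limit is nonzero. \hfill$\Box$

\subsection{Proof of the theorem}
Start from the solution \eqref{step}. By Lemmas 3 and 4, an arbitrarily small change of $X$ makes $A,B$ coprime and keeps $U$ fixed. If then $D=0$, apply Lemma 6. We obtain data $X_1$ with $n=N$ or $N+1$ phases which satisfy the hypotheses of Lemma 5. Their solution still has period $2\pi$ in $y$. It obeys the estimate in \eqref{step} with $2C$ in place of $C$, and the $C^{r+1}$ bound of Sec.~2.2. Let $K_1,W_1$ be its wavenumber and frequency vectors and $\Lambda_1$ its spatial period, so that $\Lambda_1K_1\in\ZZ^n$.

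For $T'>0$ choose $W\in\ZZ^n/T'$ with $|W-W_1|\le\sqrt n/T'$. By Lemmas 5 and 3, for all large $T'$ there are real data with the vectors $(K_1,W)$, and these data tend to $X_1$ as $T'\to\infty$. By (P2) and (P3), their solution has spatial period $\Lambda_1$ and time period $T'$. As $T'\to\infty$ it converges to the solution of $X_1$, locally with all derivatives, and its period in $y$ tends to $2\pi$.

Finally apply \eqref{scale} with $a=\Lambda/\Lambda_1=1+O(N^{-r}\e^{-cN})$, and take $T'=aT$. The periods become $\Lambda$ and $T$. By the $C^{r+1}$ bound near $\cD$, the scaling changes the solution by $O(|a-1|)$ in $C^r(\cD)$. This proves \eqref{main} and its analytic version. \hfill$\Box$

\subsection{Single-valued solutions}
Let $u(x,t)$ be a smooth $\Lambda$-periodic solution of \eqref{sp} on $\RR\times I$. Then $x_y=\cos\phi$ has a positive lower bound. Apply the theorem with $\cD=[-2L,2L]\times I$. For large $N$ we have $\tilde x_y>0$ on a full period, and $y$ can be eliminated. Since $r$ is arbitrary, we obtain the first assertion below. The second follows from it, because every smooth periodic datum of mean zero has a local solution [16].

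\head{Corollary.}{\it Every smooth $\Lambda$-periodic solution of \eqref{sp} on $\RR\times I$ is a limit, uniformly with all derivatives, of time-periodic multiphase solutions of spatial period $\Lambda$ which are single-valued for $t\in I$. If ${\cal O}$ is a $C^\infty$-open set of $\Lambda$-periodic data of mean zero whose solutions never break, then the data of smooth single-valued time-periodic solutions are dense in ${\cal O}$.}
\medskip

An explicit example of ${\cal O}$ is given by
\begin{equation}
\int_0^\Lambda\sqrt{1+u_x^2}\,dx\int_0^\Lambda\frac{u_{xx}^2\,dx}{(1+u_x^2)^{5/2}}<\pi^2. \label{small}
\end{equation}
The left-hand side equals $L\int_0^L\phi_y^2dy$, which is conserved because $(\phi_y^2)_t=-2(\cos\phi)_y$. Suppose that $\max|\phi|$ reaches $\pi/2$ for a first time. At that time $\phi$ has a zero, since $\langle\sin\phi\rangle=0$. Then $\int_0^L|\phi_y|dy\ge\pi$, which contradicts \eqref{small} by the Schwarz inequality.

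\subsection{Remarks}
\noindent 1. The use of the differential \eqref{Om} to prove nondegeneracy goes back to Krichever; see Bikbaev and Kuksin [17]. For the SP equation both $dP$ and $dQ$ in general have a pole at $\infty$. This allows the constant $b$ in \eqref{bez}, and it is the reason for \eqref{D} and \eqref{jump}.

\noindent 2. Carberry and Schmidt [18] combined Whitham deformations with the addition of a small handle. They proved that the spectral data of constant mean curvature tori are dense among finite type data of the elliptic sinh-Gordon equation. Lemma 6 borrows the idea of the small handle. In our problem the spatial period must be preserved, and the periods are measured after a change of variables which depends on the solution.

\noindent 3. Control of the slope by conserved quantities, as in \eqref{small}, is due to Pelinovsky and Sakovich [19]. The theorem itself does not use this condition.

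\section{CONCLUSION}
We have extended the parametric 1- and 2-phase solutions of the SP equation to any number of phases, and shown that the resulting family is dense in the set of all smooth periodic solutions. The convergence is faster than any power of the number of phases, and it is exponential for analytic data. The solutions which are periodic in time already form a dense subfamily, and every sufficiently large time period occurs near every solution.

The approximation holds on compact time intervals, and the proof gives no explicit bound for $T_N$. Closed profiles, for which $\Lambda=0$, are not covered, because \eqref{ode} is singular there. A bound for $T_N$ would require a quantitative form of Lemmas 2--6.

\section*{REFERENCES}
\begin{enumerate}[{[1]}]
\item T. Sch\"afer and C.E. Wayne, {\it Propagation of ultra-short optical pulses in cubic nonlinear media}, Physica {\bf D 196} (2004) 90--105.
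\item A. Sakovich and S. Sakovich, {\it The short pulse equation is integrable}, J. Phys. Soc. Jpn. {\bf 74} (2005) 239--241.
\item Y. Matsuno, {\it Soliton and periodic solutions of the short pulse model equation}, arXiv:0912.2576.
\item Y. Matsuno, {\it Periodic solutions of the short pulse model equation}, J. Math. Phys. {\bf 49} (2008) 073508.
\item W. Liu, Y. Zhang, Z. Wang and Z. Qiao, {\it Long-time asymptotics of the defocusing complex short pulse equation with a finite-genus algebro-geometric background}, arXiv:2611.39317.
\item I. Karpenko, D. Shepelsky and G. Teschl, {\it The periodic short-pulse equation by the Riemann--Hilbert problem approach}, arXiv:2611.15511.
\item S. Klein and M. Kilian, {\it On closed finite gap curves in spaceforms II}, arXiv:1901.03242.
\item D. Mumford, {\it Tata Lectures on Theta I, II} (Birkh\"auser, Boston, 1983, 1984).
\item J.D. Fay, {\it Theta Functions on Riemann Surfaces}, Lecture Notes in Math. {\bf 352} (Springer, Berlin, 1973).
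\item V.P. Kotlyarov, {\it Finite-gap solutions of the sine-Gordon equation}, arXiv:1401.4410.
\item E.D. Belokolos, A.I. Bobenko, V.Z. Enol'skii, A.R. Its and V.B. Matveev, {\it Algebro-Geometric Approach to Nonlinear Integrable Equations} (Springer, 1994).
\item P. Djakov and B. Mityagin, {\it Instability zones of periodic 1-dimensional Schr\"odinger and Dirac operators}, Russian Math. Surveys {\bf 61} (2006) 663--766.
\item J. P\"oschel, {\it Hill's potentials in weighted Sobolev spaces and their spectral gaps}, Math. Ann. {\bf 349} (2011) 433--458.
\item P.G. Grinevich, {\it Approximation theorem for the self-focusing nonlinear Schr\"odinger equation and for the periodic curves in ${\bf R}^3$}, arXiv:nlin/0002020.
\item T. Kappeler, P. Lohrmann and P. Topalov, {\it Generic non-selfadjoint Zakharov--Shabat operators}, arXiv:1204.5200.
\item Y. Liu, D. Pelinovsky and A. Sakovich, {\it Wave breaking in the short-pulse equation}, arXiv:0905.4668.
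\item R.F. Bikbaev and S.B. Kuksin, {\it On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I. Krichever}, Lett. Math. Phys. {\bf 28} (1993) 115--122.
\item E. Carberry and M.U. Schmidt, {\it The closure of spectral data for constant mean curvature tori in $S^3$}, arXiv:1202.4517.
\item D. Pelinovsky and A. Sakovich, {\it Global well-posedness of the short-pulse and sine-Gordon equations in energy space}, arXiv:0809.5052.
\end{enumerate}
\end{document}
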